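\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{thMR}{Malliavin--Rubel Theorem}
\newtheorem*{thKS}{Theorem KS}
\newtheorem*{thKh}{Theorem Kh}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{{\sf Z}}
\newcommand{\W}{{\sf W}}
\newcommand{\ex}{{\sf e}}
\newcommand{\df}{{\sf d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\bal}{{\rm bal}}
\newcommand{\supP}{\operatorname{sup}^{P}}
\DeclareMathOperator{\Zero}{Zero}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

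\begin{document}
\title[The Malliavin--Rubel problem for arbitrary zeros]{The Malliavin--Rubel problem on small entire functions of exponential type with arbitrary given zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a measure on $\CC$ and $M$ a subharmonic function of finite type at order $1$. We determine when there is a subharmonic function $U$ of finite type, with Riesz measure at least $\nu$, such that on a given line $U=M$, or $U\le M$, or $U\le M$ outside a small set. We also determine for which complex sequences $\Z$ and $\W$ every nonzero entire function of exponential type vanishing on $\W$ majorizes on the line, in modulus, a function of the same kind vanishing on $\Z$. Nothing is assumed about the position of the zeros or masses relative to the line. The criteria for the inequalities are the logarithmic condition of Malliavin and Rubel with one extra term, given by a local extremal problem. An explicit counting function in place of this term always gives a sufficient condition, and we identify the majorants $M$ for which that condition is also necessary.
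\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{MR,Kh91,KS,Kh24} the distinguished line is the imaginary axis. We rotate the plane so that it becomes $\RR$, and quote all earlier results in this form. The abbreviation e.f.e.t.\ means an entire function of exponential type that is not identically zero. Subharmonic functions are not identically $-\infty$, and $V$ has \emph{finite type} if $V(z)\le C(1+|z|)$ on $\CC$. The Lebesgue measure of $E\subset\RR$ is $|E|$.

\subsection{Previous results}
Sequences $\Z,\W\subset\CC$ are identified with their counting measures. We write $f(\Z)=0$ if the sequence of zeros $\Zero_f$ satisfies $\Zero_f\ge\Z$. The given sequences, measures and charges (signed measures) are always assumed to have \emph{finite upper density}: their variation on $\{|z|\le r\}$ is at most $C(1+r)$. This is necessary for the existence of the functions we seek. For $1\le r<R<\infty$ put
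\begin{gather*}
l^\pm_\nu(r,R):=\int_{r<|z|\le R,\ \pm\Im z>0}\frac{|\Im z|}{|z|^2}\,d\nu(z),\qquad l_\nu:=\max\{l^+_\nu,l^-_\nu\},\\
J[v](r,R):=\frac1{2\pi}\int_r^R\frac{v(x)+v(-x)}{x^2}\,dx .
\end{gather*}
For functions of intervals, $A\preceq B$ means that $A(r,R)\le B(r,R)+C$ for all $1\le r<R<\infty$ with one constant $C$, and $A\approx B$ means $A\preceq B\preceq A$.

Given $\Z$ and an e.f.e.t.\ $g$, the problem is to decide whether
\begin{equation}\label{fg}
\text{there is an e.f.e.t.\ $f$ with $f(\Z)=0$ and $|f|\le|g|$ on $\RR$.}
\end{equation}

\begin{thMR}[{\cite[Theorem 4.1]{MR}}]
Let $\Z,\W$ lie on the positive imaginary semiaxis. Then \eqref{fg} holds for every e.f.e.t.\ $g$ with $g(\W)=0$ if and only if $l_\Z\preceq l_\W$.
\end{thMR}

A measure is \emph{separated by angles} from $\RR$ if its support misses $\{|\Im z|\le\varepsilon|z|\}$ for some $\varepsilon>0$. Khabibullin \cite{Kh91} solved the problem when both $\Z$ and $\Zero_g$ are separated. Khabibullin and Salimova then allowed any subharmonic majorant $M$ of finite type. Write $\Delta_V:=\frac1{2\pi}\Delta V$, and let $\cS(\nu)$ be the class of subharmonic functions $U$ of finite type with $\Delta_U\ge\nu$. Consider three statements.
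\begin{enumerate}
\item[{[$=$]}] There is $U\in\cS(\nu)$ with $U=M$ on $\RR$.
\item[{[$\le$]}] There is $U\in\cS(\nu)$ with $U\le M$ on $\RR$.
\item[{[Hol]}] For every $P\ge 1$ and every subharmonic $u$ with $\Delta_u=\nu$ there is an entire $h\not\equiv0$ such that $u+\ln|h|$ has finite type and $u+\ln|h|\le M$ on $\RR\setminus E$, where $|E\setminus[-r,r]|=O(r^{-P})$ as $r\to\infty$.
\end{enumerate}

\begin{thKS}[{\cite[Main Theorem]{KS}}]
Let $\nu$ be separated by angles from $\RR$, and let $l_\nu\preceq l_\mu$ for a measure $\mu\le\Delta_M$. Then {\rm[$=$]} and {\rm[Hol]} hold. If $\Delta_M$ is separated too, one can take $E=\varnothing$.
\end{thKS}

The strongest later result on \eqref{fg} known to us is the following.

\begin{thKh}[\cite{Kh24}]
Suppose that for some $\varepsilon>0$ the part of $\Z$ in $\{|\Im z|\le\varepsilon|z|\}$ has finite exterior Redheffer density along $\RR$. Then \eqref{fg} is equivalent to $l_\Z\preceq J[\ln|g|]$, and $|f|\le |g|$ can then be achieved on any given strip $|\Im z|\le b$.
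\end{thKh}

By the Beurling--Malliavin theorems \cite{BM62,BM67}, this hypothesis says that some e.f.e.t.\ bounded on $\RR$ vanishes on that part of $\Z$. The paper \cite{Kh24} also has subharmonic versions, again with restrictions on $\nu$ near the line. The versions for pairs $\Z,\W$ in \cite{KS,Kh24} further require one of $l_\W^+$, $l_\W^-$ to dominate the other. For a majorant prescribed on the whole plane there are dual conditions in terms of Jensen potentials \cite{KTK}.

\subsection{Development of the previous results for e.f.e.t.}\label{ss:ent}
We remove all these restrictions. The answer then involves new characteristics.

Let $\omega(\zeta,\cdot)$ be the measure $\pi^{-1}|\Im\zeta|\,|t-\zeta|^{-2}dt$ on $\RR$ if $\zeta\notin\RR$, and the unit mass at $\zeta$ if $\zeta\in\RR$. The \emph{truncated balayage} of a charge $\nu$ is the charge on $\RR$ given by
\[
\widehat\nu(B):=\int\omega\bigl(\zeta,\{t\in B:\ |\zeta|\le3|t|+3\}\bigr)\,d\nu(\zeta).
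\]
Thus $\widehat\nu=\nu$ if $\nu$ is concentrated on $\RR$. The \emph{excess} of a measure $\nu$ over the density $c>0$ is
\[
\ex_c[\nu](x):=\sup_{s\ge0}\bigl(\widehat\nu([x-s,x+s])-cs\bigr),\qquad x\in\RR .
\]
We call $\nu$ \emph{tame} if $\int_\RR\ex_c[\nu](x)(1+x^2)^{-1}dx<\infty$ for some $c$. Sums of tame measures are tame. If $\nu$ is separated by angles, then $\widehat\nu$ has bounded density, so $\ex_c[\nu]=0$ for large $c$.

Let $D(z,r)$ denote an open disc. For real $x$ with $|x|\ge1$ put
\[
D_x:=D(x,|x|/2),\qquad I_x:=\bigl[x-|x|/4,\ x+|x|/4\bigr].
\]
For $x\notin\Z\cup\W$ the \emph{defect} of the pair $\Z,\W$ is
\begin{equation}\label{dstar}
\df_c^*[\Z-\W](x):=\inf_{Q}\ \ln\frac{\sup_{I_x}|R_xQ|}{|R_x(x)Q(x)|},\qquad
R_x(z):=\frac{\prod_{\zeta\in\Z\cap D_x}(z-\zeta)}{\prod_{\zeta\in\W\cap D_x}(z-\zeta)},
\end{equation}
where $Q$ runs over polynomials of degree at most $c|x|$ with $Q(x)\ne0$. This is the logarithm of a weighted Christoffel function for the uniform norm. It depends only on the finitely many points in $D_x$.

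\begin{theorem}\label{th1}
For any $\Z$ and any e.f.e.t.\ $g$, statement \eqref{fg} holds if and only if
\begin{equation}\label{c1}
l_\Z+J\bigl[\df^*_c[\Z-\Zero_g]\bigr]\preceq J[\ln|g|]\quad\text{for some }c>0 .
\end{equation}
The condition
\begin{equation}\label{c2}
l_\Z+J\bigl[\ex_c[\Z]\bigr]\preceq J[\ln|g|]\quad\text{for some }c>0
\end{equation}
is always sufficient, even for $|f|\le|g|$ on any given strip $|\Im z|\le b$. It is also necessary if $\Z$ or $\Zero_g$ is tame.
\end{theorem}

For $K>0$ put
\[
L^K_\W(r,R):=\sup\sum_j\bigl(l_\W(r_j,R_j)-K\bigr),
\]
the supremum being over finite, possibly empty, families of disjoint intervals $(r_j,R_j]\subset(r,R]$. If $l^-_\W\preceq l^+_\W$ or $l^+_\W\preceq l^-_\W$, then $L^K_\W\approx l_\W$ for all large $K$.

\begin{theorem}\label{th2}
For any $\Z,\W\subset\CC$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item \eqref{fg} holds for every e.f.e.t.\ $g$ with $g(\W)=0$;
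\item for every $K>0$ there is $c>0$ with $l_\Z+J\bigl[\df_c^*[\Z-\W]\bigr]\preceq L^K_\W$.
\end{enumerate}
If $\Z$ or $\W$ is tame, they are also equivalent to
\begin{enumerate}
\item[{\rm(iii)}] for every $K>0$ there is $c>0$ with $l_\Z+J\bigl[\ex_c[\Z]\bigr]\preceq L^K_\W$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th1} with $g=1$ shows that the sequences in Theorem Kh are tame, so Theorem Kh is a special case. The following examples lie outside its scope.

\begin{example}
For $\Z=\{n+in/\ln n\}_{n\ge2}$ the measure $\widehat\Z$ has bounded density, so \eqref{fg} is equivalent to $l_\Z\preceq J[\ln|g|]$. Here the arguments of the points tend to $0$, and the Blaschke condition fails.
\end{example}

\begin{example}
Let $\Z$ consist of the points $2^k$ with multiplicities $\lfloor2^k/\sqrt k\rfloor$, and $\W$ of the points $i2^k$ with multiplicities $\lfloor\delta_k2^k\rfloor$, $k\ge1$. Then $l_\Z=0$. For large $c$ the graph of $\ex_c[\Z]$ consists of triangles, and the $k$th contributes to $J$ an amount comparable to $1/(ck)$. Hence (i) holds if $\delta_k=\delta/k$ with any $\delta>0$, and fails if $\delta_k=o(1/k)$. Thus zeros of $g$ far from the line can compensate for real zeros of infinite Beurling--Malliavin density.
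\end{example}

\begin{example}\label{ex3}
Let $\Zero_g$ consist of the points $\pm2^k$ with multiplicities $2^k$, $k\ge1$. Then \eqref{fg} holds for $\Z=\Zero_g$. Now move $\pm2^k$ in $\Z$ to $\pm2^k+\varepsilon_k$, with $\varepsilon_k\in(0,1)$ as small as we please. Then \eqref{fg} fails, since $f/g$ would be an e.f.e.t.\ bounded on $\RR$ and vanishing on a sequence that is not tame.
\end{example}

Example~\ref{ex3} shows that a criterion valid for all pairs must detect arbitrarily small displacements of points, as \eqref{dstar} does. We do not estimate the type of $f$.

\section{Main results}

\subsection{Definitions and notation}
We use standard potential theory \cite{Ran}. Differences of subharmonic functions are called $\delta$-subharmonic and are considered up to polar sets. Put $p_\lambda(z):=\int\ln|z-\zeta|\,d\lambda(\zeta)$. For $P\in[1,\infty]$ and a function $p$ on $I_x$ let
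\[
\supP p:=\inf\bigl\{m\in\RR:\ |\{t\in I_x:p(t)>m\}|\le(4|x|)^{-P}\bigr\}.
\]
For $P=\infty$ this is the essential supremum on $I_x$. The \emph{defects} of a charge $\eta$ are
\begin{equation}\label{dcP}
\df_{c,P}[\eta](x):=\inf_\sigma\bigl(\supP p-p(x)\bigr)^+,\quad p:=p_{\eta|_{D_x}+\sigma},\qquad \df_c:=\df_{c,\infty},
\end{equation}
where $\sigma$ runs over compactly supported positive measures of mass at most $c|x|$. Formula \eqref{dstar} is the case $P=\infty$ with $\eta$ and $\sigma$ integer-valued. We always exclude the polar set of $x$ at which $p_{|\eta|\,|_{D_x}}(x)=-\infty$. Integrals of defects are read as upper integrals, so their measurability plays no role. Constants $C$ never depend on $x$, $r$, $R$.

\subsection{Necessary conditions for Riesz measures}
If $V$ is subharmonic of finite type, then $\Delta_V$ has finite upper density, and Carleman's formula gives (see \cite[Proposition 2.3]{KS})
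\begin{equation}\label{Carl}
l^+_{\Delta_V}\approx J[V]\approx l^-_{\Delta_V};\qquad\text{hence }\ l_\nu\preceq J[U]\ \text{ for }U\in\cS(\nu).
\end{equation}
Conversely, by the Lindel\"of--Brelot theorem \cite[\S2.3]{KS}, a measure $\lambda$ of finite upper density for which $\int_{1<|z|\le r}z^{-1}d\lambda$ is bounded in $r$ is the Riesz measure of a function of finite type. If $\lambda$ is integer-valued, it is the zero sequence of an e.f.e.t.

\subsection{Statement of the main theorem}

\begin{maintheorem}
Let $\nu$ be any measure of finite upper density, $M$ any subharmonic function of finite type, and $\mu:=\Delta_M$.
\begin{enumerate}[{\rm(A)}]
\item {\rm[$=$]} holds if and only if $l_\nu\preceq J[M]$ and $\widehat\nu\le\widehat\mu+c\,dt$ on $\RR$ for some $c$.
\item {\rm[$\le$]} holds if and only if $l_\nu+J\bigl[\df_c[\nu-\mu]\bigr]\preceq J[M]$ for some $c$.
\item {\rm[Hol]} holds if and only if for every finite $P\ge1$ there is $c$ such that $l_\nu+J\bigl[\df_{c,P}[\nu-\mu]\bigr]\preceq J[M]$.
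\item If $\nu=\Z$ and $M=\ln|g|$ for an e.f.e.t.\ $g$, then \eqref{fg} holds if and only if $l_\nu+J\bigl[\df^*_c[\nu-\mu]\bigr]\preceq J[M]$ for some $c$.
\end{enumerate}
\end{maintheorem}

The proof is completed in \S\ref{s:proof}.

\subsection{The explicit subharmonic criterion and Theorems \ref{th1} and \ref{th2}}

\begin{theorem}\label{th3}
With $\nu,M,\mu$ as in the Main Theorem, consider the condition
\begin{equation}\label{geo}
l_\nu+J\bigl[\ex_c[\nu]\bigr]\preceq J[M]\quad\text{for some }c>0 .
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item If \eqref{geo} holds, then for every $b\ge0$ there is $U\in\cS(\nu)$ with $U\le M$ on $|\Im z|\le b$. Moreover {\rm[Hol]} holds, with $E=\varnothing$ if $M$ is harmonic in a strip around $\RR$.
\item Let $\nu$ or $\mu$ be tame. If some $U\in\cS(\nu)$ satisfies $U\le M$ on $\RR$ outside a set of finite measure, then \eqref{geo} holds.
\item For fixed $M$, condition \eqref{geo} is equivalent to {\rm[$\le$]} for all $\nu$ if and only if $\mu$ is tame.
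\item Let $l_\nu^-\preceq l_\nu^+$ or $l_\nu^+\preceq l_\nu^-$. Then $l_\nu\preceq J[M]$ implies {\rm[$\le$]} for all $M$ if and only if $\nu$ is tame.
\end{enumerate}
\end{theorem}

For separated $\nu$, part (A) and Theorem~\ref{th3}(i) give Theorem KS. The deductions below use the Main Theorem and auxiliary results of \S\S\ref{s:loc}--\ref{s:con}, whose proofs do not depend on this subsection.

\begin{proof}[Proof of Theorem \ref{th3}]
Fix $b\ge0$. Let $\alpha$ have mass $2^{k+1}l^+_\mu(2^k,2^{k+1})$ at each of the points $\pm i2^{k+1}$, for $k\ge0$ with $2^k>b$. This even measure has finite upper density, so it is the Riesz measure of a function $M_\perp$ of finite type. By \eqref{Carl},
\begin{equation}\label{perp}
J[M_\perp]\approx l^\pm_\alpha\approx l_\mu^+\approx J[M].
\end{equation}

(i) Proposition~\ref{upper} and (B) give $U_1\in\cS(\nu)$ with $U_1\le M_\perp$ on $\RR$. The difference $U_1-M_\perp$ is subharmonic off the support of $\alpha$, and is at most $C|x|$ on $D(x,|x|/4)$ by Lemma~\ref{std}(a). By Lemma~\ref{two} with $\varepsilon=0$, it is bounded above on $|\Im z|\le b$, say by $C_1$. Proposition~\ref{transfer} gives $M'\in\cS(\alpha)$ equal to $M$ on this strip. Take $U:=U_1+(M'-M_\perp)-C_1$. The assertions about [Hol] follow from Lemma~\ref{hor}.

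(ii) By \eqref{Carl} and Lemma~\ref{std}(c), $l_\nu\preceq J[U]\preceq J[M]$. This settles the case of tame $\nu$. Let $\mu$ be tame. Then the pair $\mu,M_\perp$ satisfies \eqref{geo}, so by (i) some $U_1\in\cS(\mu)$ is at most $M_\perp$ on $\RR$. The function $U_2:=U+(U_1-M)$ belongs to $\cS(\nu)$, and $U_2\le M_\perp$ on $\RR$ outside a set of finite measure. By Proposition~\ref{lower}, for some $c$,
\[
l_\nu+J\bigl[\ex_c[\nu]\bigr]\preceq J[U_2]+J[M_\perp-U_2]\approx J[M].
\]

(iii) One direction follows from (i) and (ii). For the other take $\nu=\mu$. Then [$\le$] holds, and \eqref{geo} says that $\mu$ is tame.

(iv) For tame $\nu$ use (i). Conversely, suppose for definiteness that $l_\nu\approx l_\nu^+$, and construct $M_\perp$ from $\nu$ instead of $\mu$. Its Riesz measure is tame and $J[M_\perp]\approx l_\nu$. If [$\le$] holds for $M_\perp$, then $\nu$ is tame by (ii).
\end{proof}

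\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion is (D). The others follow from Theorem~\ref{th3}(i),(ii) and Lemma~\ref{hor}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $g(\W)=0$ and $\W':=\Zero_g$. By \eqref{Carl} there is $K$ with $l_\W\le l^+_{\W'}+K$ on all intervals. Hence $L_\W^K\le l^+_{\W'}\approx J[\ln|g|]$. Multiplying $Q$ in \eqref{dstar} by the factors corresponding to $\W'-\W$ shows that $\df^*_{c'}[\Z-\W']\le\df^*_c[\Z-\W]$ for large $c'$. So each of (ii), (iii) implies (i) by Theorem~\ref{th1}.

Assume (i) and fix $K>0$. We construct $g$ with $g(\W)=0$ and $J[\ln|g|]\preceq L^K_\W$, using Skorokhod's two-sided reflection. Put $y_k:=(l^+_\W-l^-_\W)(2^k,2^{k+1})$, $X_0:=0$, and
\[
b_k^+:=(-K-X_k-y_k)^+,\quad b_k^-:=(X_k+y_k-K)^+,\quad X_{k+1}:=X_k+y_k+b_k^+-b_k^- .
\]
Then $|X_k|\le K$ and $b_k^\pm\le|y_k|\le C$. Add to $\W$ the points $\pm i2^{k+1}$ with multiplicities $\lfloor2^{k+1}b_k^\pm\rfloor$. The imaginary parts of the Lindel\"of sums become bounded.

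Next take a two-sided real arithmetic progression that misses $\Z$ and has a sufficiently small step. In each ring $2^k<|z|\le2^{k+1}$ add its points of the appropriate sign, one at a time, until the sum of $\Re(1/z)$ over the ring is at most $2^{-k}$ in modulus. The resulting sequence $\W'$ is the zero sequence of an e.f.e.t.\ $g$. It is tame if $\W$ is.

Fix $0\le n<N$. Split the indices $k\in[n,N)$ with $b_k^+>0$ into $j$ maximal groups not separated by an index with $b_k^->0$. For each group let $q$ be its last index, and let $p$ be the last index in $[n,q)$ with $b_p^->0$. If there is none, which can happen only for the first group, put $p:=n-1$. The intervals $T=(2^{p+1},2^{q+1}]$ are disjoint, and
\[
l_\W^+(T)+\sum_{p<k\le q}b_k^+=l_\W^-(T)+X_{q+1}-X_{p+1}.
\]
Here $X_{q+1}-X_{p+1}=-2K$, except that it is only $\le0$ when $p=n-1$. The rest of $(2^n,2^N]$ consists of at most $j+1$ intervals, on which $b_k^+=0$. Therefore
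\begin{align*}
l_{\W'}^+(2^n,2^N)&\le L_\W^K(2^n,2^N)+(2j+1)K-2(j-1)K\\
&=L_\W^K(2^n,2^N)+3K .
\end{align*}
Since $l^+_{\W'}(r,2r)$ is bounded, $J[\ln|g|]\preceq L^K_\W$.

Take $f$ as in \eqref{fg}. It vanishes at all real zeros of $g$, and the added real points are not in $\Z$. Thus $\Zero_f-\W'\ge\Z-\W$ on every $D_x$. Lemma~\ref{comp} gives $\df_c^*[\Z-\W]\le\ln|g/f|+2$ for some $c$. As $l_\Z\preceq J[\ln|f|]$, we obtain (ii). In the tame cases (iii) follows from the necessity of \eqref{c2}.
\end{proof}

\section{Local characteristics of functions, measures and charges}\label{s:loc}

\subsection{Standard estimates}
Let $dA$ be area measure. Let $\cK$ be the vector space of $\delta$-subharmonic $V$ on $\CC$ such that $\Delta_V$ has finite upper density and $\int_{D(0,r)}|V|\,dA=O(r^3)$. By the submean inequality, the subharmonic functions of finite type are exactly the $V\in\cK$ with $\Delta_V\ge0$. Write $V^\delta(t):=\sup_{|z-t|\le\delta}V(z)$.

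\begin{lemma}\label{std}
Let $V$ be subharmonic of finite type, $x\in\RR$, $|x|\ge1$.
\begin{enumerate}[{\rm(a)}]
\item In $D_x$ we have $V(z)=\int_{D_x}\ln\frac{|z-\zeta|}{|x|}\,d\Delta_V(\zeta)+H_x(z)\le H_x(z)$, where $H_x$ is harmonic and $|H_x|\le C|x|$ on $D(x,0.45|x|)$.
\item There is $s\in[|x|/8,|x|/4]$ such that $V\ge-C|x|$ on $|z-x|=s$.
\item $\int_E|V(t)|(1+t^2)^{-1}dt<\infty$ whenever $|E|<\infty$.
\item $\int_{I_x}(V^\delta-V)\,dt\le C\delta|x|\ln(|x|/\delta)$ for $|x|\ge10$, $0<\delta\le1$. In particular, $J[V^1]\approx J[V]$.
\item An inequality between two subharmonic functions that holds almost everywhere on a line holds everywhere on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $V$ and the integral in (a) have norm $O(|x|^3)$ in $L^1(D_x)$, which gives (a). For (b), use $|z-\zeta|\ge\bigl|s-|\zeta-x|\bigr|$ and average over $s$. By (a) and Minkowski's inequality, $\int_{I_x}V^2dt\le C|x|^3$. Now (c) follows from the Cauchy--Schwarz inequality on dyadic intervals. For (d), integrate the bound
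\[
V^\delta(t)-V(t)\le\int_{D_x}\ln\bigl(1+\delta/|t-\zeta|\bigr)\,d\Delta_V(\zeta)+C\delta .
\]
Finally, the mean of $\ln|\cdot-\zeta|$ over a segment with midpoint $t$ is at least $\ln|t-\zeta|-C$. By Fatou's lemma and upper semicontinuity, the means of a subharmonic function over shrinking segments tend to its value at the midpoint. This gives (e).
\end{proof}

\begin{lemma}\label{two}
Let $v\le L$ be subharmonic in $D(t,\rho)$, where $t\in\RR$ and $L\ge0$. Suppose $v\le0$ on the real diameter outside a set of measure at most $\varepsilon^3\rho$. Then $v(z)\le CL(|\Im z|/\rho+\varepsilon)$ in $D(t,\rho/4)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $0<\varepsilon\le1$. At a point with ordinate $y$ the exceptional set has harmonic measure at most $\min\{1,\varepsilon^3\rho/|y|\}$. The two-constants theorem in the half-discs gives $v\le CL\bigl(|y|/\rho+(\varepsilon^3\rho/|y|)^{1/2}\bigr)$ in $D(t,\rho/2)$. Apply the submean inequality on $D(z,\varepsilon\rho/4)$.
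\end{proof}

For a compactly supported charge $\lambda$ let $\lambda^\bal:=\int\omega(\zeta,\cdot)\,d\lambda(\zeta)$ and $G_\lambda:=p_{\lambda^\bal}-p_\lambda$. This is the Green potential of $\lambda$ in $\CC\setminus\RR$. It vanishes on $\RR$ and has Riesz charge $\lambda^\bal-\lambda$. If $\lambda$ is concentrated on a closed disc of radius $\rho$ with real centre, the integral of $|G_\lambda|$ over that disc is at most $C\rho^2|\lambda|(\CC)$.

The density of $\omega(\zeta,\cdot)$ at $t$ is at most $1/|t-\zeta|$. Hence, for a measure $\nu$ of finite upper density,
\begin{equation}\label{hat1}
(\nu|_{D_x})^\bal\le\widehat\nu\ \text{ on }D_x\cap\RR,\qquad \widehat\nu\le(\nu|_{D_x})^\bal+C\,dt\ \text{ on }I_x .
\end{equation}
Similarly, let $\lambda_\rho$ be the restriction to $|\zeta|\le\rho$ of a charge $\lambda$ of finite upper density. Uniformly in $\rho=8,16,32,\dots$,
\begin{equation}\label{hat2}
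|\widehat\lambda-\lambda_\rho^\bal|\le C\,dt\quad\text{on }\Sigma_\rho:=\{t\in\RR:\rho/8\le|t|+1\le\rho/4\}.
\end{equation}
The sets $\Sigma_\rho$ cover $\RR$.

\subsection{Defects and local solutions}

\begin{lemma}\label{comp}
For a charge $\eta$ and $K>0$ there is $c$ with the following property. Let $|x|\ge1$, and let $V$ be $\delta$-subharmonic in $D_x$ with $\Delta_V\ge\eta$ there, $\int_{D_x}|V|\,dA\le K|x|^3$ and $\supP V\le0$. Then $\df_{c,P}[\eta](x)\le(-V(x))^+$. If $P=\infty$ and $\eta$, $\Delta_V$ are integer-valued, then $\df_c^*[\eta](x)\le2-V(x)$.
\end{lemma}

\begin{proof}
In this proof we take potentials with the kernel $\ln(|z-\zeta|/|x|)$, which changes them by constants. The function $V-p_{\eta|_{D_x}}$ is subharmonic, with norm $O(|x|^3)$ in $L^1(D_x)$. Let $\sigma_0$ be the part of its Riesz measure in $D(x,0.45|x|)$. Then $\sigma_0$ has mass $O(|x|)$, and $V=p_{\eta|_{D_x}+\sigma_0}+H$ with $H$ harmonic and $|H|\le C|x|$ in $D(x,0.4|x|)$.

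Take a rescaled smooth cutoff $\chi$ equal to $1$ on $D(x,0.3|x|)$ and to $0$ off $D(x,0.35|x|)$. Then $\chi H$ is the potential of a charge $\sigma_1$ on the ring between these discs, and $|\sigma_1|\le\sigma_2$, where $\sigma_2$ is $C|x|^{-1}dA$ on the ring. The potential of $\sigma_2$ is constant on $I_x$. So $\sigma:=\sigma_0+\sigma_1+\sigma_2$ is positive, has mass $O(|x|)$, and $p_{\eta|_{D_x}+\sigma}-V$ is constant on $I_x$.

In the integer case write $H=\ln|F|$ with $F$ holomorphic, so that $e^{-C|x|}\le|F|\le e^{C|x|}$ in $D(x,0.4|x|)$. A Taylor polynomial $T$ of $F$ at $x$, of degree $O(|x|)$, satisfies $|T/F-1|\le1/2$ on $I_x$. Take $Q$ with $|Q|=|T|\exp p_{\sigma_0}$. The loss is at most $\ln3$.
\end{proof}

\subsection{Comparison with the excess}

\begin{propos}\label{lower}
Let $U\in\cS(\nu)$, and let $M$ be subharmonic of finite type with $\Delta_M$ concentrated on $i\RR$. If $U\le M$ on $\RR$ outside a set of finite measure, then for some $c$
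\[
\ex_c[\nu](x)\le M(x)-U(x)+C|x|^{2/3}\quad\text{for almost all }|x|\ge1 .
\]
\end{propos}

\begin{proof}
The function $v:=U-M+G_{\nu|_{D_x}}$ is subharmonic in $D_x$ with $\Delta_v\ge(\nu|_{D_x})^\bal$ there. It equals $U-M$ on $\RR$ and has norm $O(|x|^3)$ in $L^1(D_x)$. So $v\le C|x|$ on $D(x,|x|/4)$. Lemma~\ref{two} with $\varepsilon=C|x|^{-1/3}$ gives $v(z)\le C|\Im z|+C|x|^{2/3}$ on $D(x,|x|/16)$. By Jensen's formula in $D(x,3s)$ and \eqref{hat1},
\[
\widehat\nu([x-s,x+s])\le Cs+C|x|^{2/3}-v(x),\qquad0<s\le|x|/50 .
\]
Letting $s\to0$ covers $s=0$ and shows that $C|x|^{2/3}-v(x)\ge0$. For $s>|x|/50$ the left side is at most $Cs$, by finite upper density.
\end{proof}

The opposite estimate rests on minimizing a Dirichlet integral. This device comes from the Beurling--Malliavin theory; see \cite{BM62,Koo,MP}.

\begin{propos}\label{upper}
Let $\nu$ be a measure, $\eta\le\nu$ a charge, and $c>0$. Then $J\bigl[\df_{c'}[\eta]\bigr]\preceq J\bigl[\ex_c[\nu]\bigr]$ for some $c'$.
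\end{propos}

\begin{proof}
Let $\widehat\nu([-r,r])\le K(1+r)$ for $r\ge0$. Since $\ex_c$ decreases in $c$, we may assume $c\ge10(K+1)$. Then $\ex:=\ex_c[\nu]$ is $c$-Lipschitz and $\ex(t)\le K(1+|t|)$. Fix $\delta:=1/320$. For $\tau=2^k$, $k\ge0$, put
\[
T:=[\tau/2,3\tau],\quad m:=\widehat\nu|_T,\quad\rho(t):=\frac{\ex(t)+1}{4c},\quad Y:=\int_{\tau/4}^{4\tau}(\ex+1)\,dt\le C\tau^2 .
\]
The function $\rho$ is $\frac14$-Lipschitz, and $\rho\le\tau/10$ on $T$. No constant below depends on $\tau$.

\emph{Two smoothings of $m$.} If $|t-z|\le\rho(t)$ and $\xi=\Re z$, then $\frac34\rho(t)\le\rho(\xi)\le\frac54\rho(t)$. So the set of such $t$ has $m$-measure at most $\ex(\xi)+\frac43c\rho(\xi)\le\frac{16}3c\rho(\xi)$. Hence
\begin{equation}\label{count}
\int_{\{t:\,|t-z|\le\rho(t)\}}\frac{dm(t)}{\rho(t)}\le7c\qquad(z\in\CC).
\end{equation}
Let $\lambda^1_t$ be normalized length on $[t-\rho(t),t+\rho(t)]$, let $\lambda^2_t$ be normalized area on $D(t,\delta\rho(t))$, and put $m_j:=\int\lambda^j_t\,dm(t)$. By \eqref{count},
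\[
m_1\le4c\,dt,\qquad\int\rho\,dm\le\tfrac43\int\rho\,dm_1\le2Y .
\]
The function $q:=p_{m_2}-p_m$ satisfies $0\le q(z)\le\int\ln^+\frac{\delta\rho(t)}{|z-t|}\,dm(t)$. Therefore
\begin{equation}\label{q}
\int_\RR q\,dt\le4\delta Y,\qquad\int q\,dA\le C\tau^3 .
\end{equation}

\emph{The variational problem.} Let $\Omega:=D(0,5\tau)$ and $\Lambda(\varphi):=\int\varphi\,d(m_2-m_1)$ for $\varphi$ in the Sobolev space $H^1_0(\Omega)$. By the Poincar\'e and trace inequalities and scaling,
\[
\Bigl|\int\varphi\,d(\lambda_t^2-\lambda_t^1)\Bigr|\le C_0\|\nabla\varphi\|_{L^2(D(t,\rho(t)))}.
\]
The Cauchy--Schwarz inequality and \eqref{count} now give
\[
|\Lambda(\varphi)|^2\le C_0^2\int\rho\,dm\int\|\nabla\varphi\|^2_{L^2(D(t,\rho(t)))}\frac{dm(t)}{\rho(t)}\le14C_0^2cY\|\nabla\varphi\|_2^2 .
\]
Put $N:=14\pi C_0^2c/\delta$. The functional
\[
\frac1{4\pi}\|\nabla\varphi\|_2^2-\Lambda(\varphi)+N\int_{\RR\cap\Omega}\varphi\,dt
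\]
is continuous, convex and coercive. Let $\varphi$ minimize it over the cone of nonnegative functions in $H_0^1(\Omega)$. Comparison with $0$ yields $N\int\varphi\,dt\le\pi\|\Lambda\|^2$ and $\|\nabla\varphi\|_2\le4\pi\|\Lambda\|\le C\tau$. Thus
\begin{equation}\label{phi}
\int_{\RR\cap\Omega}\varphi\,dt\le\delta Y,\qquad\int_\Omega\varphi\,dA\le C\tau^3 .
\end{equation}
Variation by nonnegative test functions gives $-\Delta_\varphi\ge m_2-m_1-N\,dt$. Since $\pi|\Im z|$ has Riesz measure $dt$, the function $-\varphi+\pi(N+4c)|\Im z|$ has a subharmonic representative $v_1$ in $\Omega$ with $\Delta_{v_1}\ge m_2$. Almost everywhere on $\RR\cap\Omega$ it equals the trace of $-\varphi$, because both are limits of means over small discs.

\emph{Conclusion.} The function $v:=v_1-q$ is subharmonic in $\Omega$ with $\Delta_v\ge m$. By \eqref{q} and \eqref{phi},
\[
v\le0\ \text{ a.e.\ on }\RR\cap\Omega,\qquad\int_{\RR\cap\Omega}|v|\,dt\le5\delta Y,\qquad\int_\Omega|v|\,dA\le C\tau^3 .
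\]
For $x\in[\tau,2\tau]$ the Riesz charge of $v-G_{\nu|_{D_x}}$ in $D_x$ is at least $\nu\ge\eta$, by \eqref{hat1}. Lemma~\ref{comp} gives $\df_{c'}[\eta](x)\le|v(x)|$ almost everywhere, with $c'$ independent of $\tau$. Hence
\[
\int_\tau^{2\tau}\df_{c'}[\eta]\,\frac{dx}{x^2}\le\frac{5\delta Y}{\tau^2}\le\frac14\int_{\tau/4}^{4\tau}(\ex+1)\frac{dx}{x^2}.
\]
The same holds on the negative semiaxis. Sum over the dyadic intervals meeting $(r,R)$. The intervals $(\tau/4,4\tau)$ overlap at most four times. Their parts outside $(r,R)$ contribute $O(1)$, since $\ex(t)\le K(1+|t|)$.
\end{proof}

\section{Balayage onto the real axis and onto a strip}\label{s:bal}

The next lemma combines the compensation argument of \cite[Lemma 3.1]{MR} with Khabibullin's balayage of genus $1$ \cite{Kh91,KS}. Balayage onto a strip is used in \cite{Kh24}. We give proofs of the forms we need.

\begin{lemma}\label{half}
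Let $\eta$ be a charge concentrated on $\Im z>0$, with $l^+_\eta\preceq0$. Then there is $B\in\cK$ with $B=0$ for $\Im z\le0$ and $\Delta_B\ge\eta-\widehat\eta$.
\end{lemma}

\begin{proof}
Put $s_0:=0$, $s_n:=l_\eta^+(1,2^n)$ and $t_n:=\min_{k\le n}s_k$. The numbers $t_n-t_{n+1}$ and $s_n-t_n$ are nonnegative and bounded. Let $\beta$ have mass $2^{n+1}(t_n-t_{n+1})$ at $i2^{n+1}$, $n\ge0$. Then $\theta:=\eta+\beta$ has finite upper density, $l^+_\theta(1,2^n)=s_n-t_n$ is bounded, and $\widehat\beta\le C\,dt$.

Define $B_0(z):=0$ for $y:=\Im z\le0$, and for $y>0$ put
\[
B_0(z):=\int k(z,\zeta)\,d\theta(\zeta),\qquad k(z,\zeta):=\ln\Bigl|\frac{z-\zeta}{z-\bar\zeta}\Bigr|+\frac{2y\Im\zeta}{|\zeta|^2}\mathbf 1_{\{|\zeta|>1\}} .
\]
For $|\zeta|>\max\{1,2|z|\}$ we have $k=2\sum_{n\ge2}n^{-1}\Im z^n\,\Im\zeta^{-n}$, so $|k|\le4y|z|/|\zeta|^2$. Hence in $D(0,\rho/2)$, for $\rho=2^n\ge8$, we have $B_0=-G_{\theta_\rho}+H_\rho$. Here $H_\rho=0$ for $y\le0$, while for $y>0$
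\[
H_\rho(z)=2y\,l_\theta^+(1,\rho)+\int_{|\zeta|>\rho}k(z,\zeta)\,d\theta(\zeta)
\]
is harmonic and satisfies $|H_\rho|\le Cy$ uniformly in $\rho$. Thus the Riesz charge of $H_\rho$ lies on $\RR$ and has uniformly bounded density, and $\int_{D(0,\rho/2)}|B_0|\,dA\le C\rho^3$. By \eqref{hat2}, $|\Delta_{B_0}-(\theta-\widehat\theta)|\le C\,dt$. Take $B:=B_0+C'(\Im z)^+$ with $C'$ large.
\end{proof}

\begin{propos}\label{transfer}
Let $V\in\cS(\nu)$ and $b\ge0$. Let $\alpha$ be a measure with support in $\{iy:|y|>b\}$ such that $l^\pm_\nu+l^\pm_\alpha\preceq J[V]$ for both signs. Then some $V'\in\cS(\nu+\alpha)$ equals $V$ on $|\Im z|\le b$.
\end{propos}

\begin{proof}
Put $\sigma:=\Delta_V-\nu\ge0$. By \eqref{Carl}, $l^\pm_{\alpha-\sigma}\preceq0$. Restrict $\alpha-\sigma$ to $\Im z>b$, shift it by $-ib$, and call the result $\eta$. This changes the integrand of $l^+$ by $O(|z|^{-2})$, and the change of the ring of integration costs $O(1)$. So $l^+_\eta\preceq0$. The shifted part of $\alpha$ is separated by angles, so $\widehat\eta\le C\,dt$.

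Add a multiple of $(\Im z)^+$ to the function of Lemma~\ref{half} and shift back. We obtain $B_+\in\cK$ that vanishes for $\Im z\le b$ and has $\Delta_{B_+}\ge(\alpha-\sigma)|_{\Im z>b}$. Construct $B_-$ symmetrically and put $V':=V+B_++B_-$. Equality at all points of the strip follows from Lemma~\ref{std}(e).
\end{proof}

\section{Two gluing constructions and the passage to entire functions}\label{s:con}

We first solve the problem for a larger majorant $M+a$. This leaves room to glue all local solutions together with almost no loss. The resulting lower bound will allow us to remove $a$ by Proposition~\ref{transfer}.

Adding to $\nu$ its reflection in the origin gives an even measure, so there is $u_*\in\cS(\nu)$. After subtracting a constant from $u_*$, choose a positive integer $A$ such that
\[
u_*\le a\ \text{ on }\RR,\qquad a(z):=A\ln|\cosh z| .
\]
If $\nu=\Z$, we take $u_*=\ln|f_*|$ with $f_*$ an e.f.e.t. In this section $\eta:=\nu-\mu$.

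\subsection{Subharmonic gluing}
The use of an envelope here is akin to Koosis's least superharmonic majorant \cite{Koo}.

\begin{propos}\label{glue}
Let $c>0$ and $P\in[9,\infty]$. There is $U_0\in\cS(\nu)$ with
\[
U_0\ge M+a-\df_{c,P}[\eta]-C\ \text{ a.e.\ on }\{|x|\ge1\},\qquad U_0\le M+a\ \text{ on }\RR\setminus E .
\]
Here $E=\varnothing$ if $P=\infty$, and $|E\setminus[-r,r]|=O(r^{8-P})$ otherwise.
\end{propos}

\begin{proof}
Fix $x$ with finite defect, and choose $\sigma$ within $1$ of the infimum in \eqref{dcP}. The function $T_x:=M+p-\supP p$ is subharmonic in $D_x$, with Riesz measure at least $\nu$. It satisfies $T_x(x)\ge M(x)-\df_{c,P}[\eta](x)-1$, and $T_x\le M$ on $I_x\setminus E_x$, where $E_x\subset I_x$ and $|E_x|\le(4|x|)^{-P}$.

Apply Lemma~\ref{std}(a) to $M$. Then $T_x-H_x$ is a constant plus the potential of a positive measure of mass $O(|x|)$. It is nonpositive on a compact subset of $I_x$ of length at least $|x|/8$, hence of capacity at least $|x|/32$. The Green function of the complement of this compact set, with pole at infinity, is at most $\ln16$ for $|z-x|\le|x|/4$. By the Bernstein--Walsh inequality, $T_x\le C|x|$ on this disc.

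By Lemma~\ref{std}(b) there are a constant $C_1$, independent of $x$, and a circle $\gamma=\{|z-x|=s\}$ with $|x|/8\le s\le|x|/4$, on which $M+u_*\ge-C_1|x|$ and $T_x+a\le C_1|x|$. Put $N:=128C_1$ and
\[
S_x:=T_x+a-\frac N{|x|}\Re(z-x)^2,\qquad S:=M+u_*+N|\Im z| .
\]
On $\gamma$ we have $\Re(z-x)^2=s^2-2(\Im z)^2$, and therefore
\begin{equation}\label{circle}
S_x\le-C_1|x|+\tfrac N2|\Im z|\le S\quad\text{on }\gamma .
\end{equation}
Let $U_x:=\max\{S_x,S\}$ inside $\gamma$ and $U_x:=S$ elsewhere. Fix a subharmonic $u$ with $\Delta_u=\nu$. It is finite on $\gamma$, and the gluing theorem shows that $v_x:=U_x-u$ is subharmonic in $\CC$. By the maximum principle inside $\gamma$, we have $U_x(z)\le C(1+|z|)$ uniformly in $x$. Also $U_x\le M+a$ on $\RR\setminus E_x$.

Let $v$ be the upper semicontinuous regularization of the supremum of $S-u$ and all the $v_x$. This family is locally bounded above by the submean inequality, and regularization changes the supremum only on a polar set. Thus $U_0:=u+v\in\cS(\nu)$. Since $U_0(x)\ge S_x(x)$, the lower bound holds. If $P=\infty$, Lemma~\ref{std}(e) gives $U_x\le M+a$ on all of $\RR$, and then the same for $U_0$.

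Let $P<\infty$. Put $M_1:=M+a$, and for $|t|\ge10$ put $\delta:=(1+|t|)^{6-P}$. Taking the mean over a circle in Lemma~\ref{std}(a) gives $M_1^\delta(t)\ge-C|t|\ln|t|$. So $U_x-M_1^\delta(t)\le Ct^2$ in $D(t,\delta)$, and this function is nonpositive on the diameter outside $E_x$. If $E_x$ meets the diameter, then $|E_x|\le(1+|t|)^{-P}$. Lemma~\ref{two} with $\varepsilon=(1+|t|)^{-2}$ gives $U_x(t)\le M_1^\delta(t)+C_2$ for all $x$. The same then holds for $U_0$ almost everywhere. By Lemma~\ref{std}(d), the set of $|t|>r$ with $M_1^\delta(t)>M_1(t)+1$ has measure $O(r^{8-P})$. It remains to subtract $C_2+1$ from $U_0$.
\end{proof}

\subsection{Holomorphic gluing}

\begin{propos}\label{glueH}
Let $\nu=\Z$, $M=\ln|g|$ and $c>0$. There is an e.f.e.t.\ $f_0$ with $f_0(\Z)=0$ such that $\ln|f_0|\le M+a$ on $\RR$ and
\[
J[M+a]\preceq J[\ln|f_0|]+J\bigl[\df^*_c[\eta]\bigr].
\]
\end{propos}

\begin{proof}
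\emph{One point.} Fix $x$ with finite defect and choose $Q$ within $1$ of the infimum in \eqref{dstar}. The function $F:=gR_xQ/\sup_{I_x}|R_xQ|$ is holomorphic in $D_x$ and vanishes on $\Z\cap D_x$. The preceding construction applies to $T_x=\ln|F|$ and provides $\gamma$, $s$ and $N$. Put $g_*:=gf_*$ and
\[
\varphi(z):=F(z)(\cosh z)^A\Bigl(1-\frac{(z-x)^2}{s^2}\Bigr)e^{-N(z-x)^2/|x|}.
\]
The function $g_*$ has no zeros on $\gamma$, and \eqref{circle} gives
\begin{equation}\label{ong}
|\varphi(\zeta)/g_*(\zeta)|\,e^{-N|\Im\zeta|}\le2|\Im\zeta|/s\qquad(\zeta\in\gamma).
\end{equation}
For $z\notin\gamma$ define
\begin{gather*}
\Phi_x(z):=\mathbf 1_{D(x,s)}(z)\varphi(z)-\frac{g_*(z)}{2\pi i}\int_\gamma\frac{\varphi(\zeta)}{g_*(\zeta)}\,\frac{\kappa(z,\zeta)}{\zeta-z}\,d\zeta,\\
\kappa(z,\zeta):=\frac{z-x}{\zeta-x}\,e^{iN(\zeta-z)\operatorname{sgn}\Im\zeta}.
\end{gather*}
Since $(\kappa-1)/(\zeta-z)$ is entire in $z$, the jump formula for the Cauchy integral shows that $\Phi_x$ extends to an entire function. Clearly $\Phi_x(\Z)=0$ and $\Phi_x(x)=\varphi(x)$.

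If $z$ is real or $z\notin D_x$, then $|z-x|/|\zeta-z|\le2s/|\Im\zeta|$ for $\zeta\in\gamma$. By \eqref{ong} the second term of $\Phi_x(z)$ is then at most $4|g_*(z)|e^{N|\Im z|}$ in modulus. Hence $|\Phi_x|\le5e^{M+a}$ on $\RR$. By the maximum principle in $D_x$, we also have $|\Phi_x(z)|\le e^{C_3(1+|z|)}$ on $\CC$, with $C_3$ independent of $x$.

\emph{All points.} Let $\mathcal F$ be the set of entire functions vanishing on $\Z$, the zero function included, whose modulus is at most $e^{M+a}$ on $\RR$ and at most $e^{C_3(1+|z|)}$ on $\CC$. It is compact and absolutely convex. It contains every $\Phi_x/5$, and we may assume that it contains $g_*$. So $\mathfrak m(x):=\max_{f\in\mathcal F}|f(x)|$ satisfies
\[
\ln\mathfrak m\ge M+a-\df_c^*[\eta]-3\quad\text{a.e.\ on }\{|x|\ge1\}.
\]
For each integer $j$ choose $\psi_j\in\mathcal F$ and $x_j\in[j,j+1]$ with $|\psi_j(x_j)|=\sup_{[j,j+1]}\mathfrak m>0$. Put $\varepsilon_j:=1/(4+4j^2)$, so that $\sum\varepsilon_j<1$. Let $f_0:=\sum\varepsilon_j\xi_j\psi_j\in\mathcal F$, where the $\xi_j$ are independent and uniformly distributed in the unit disc.

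Conditionally on the other coefficients, the event $|f_0(x_j)|<\varepsilon_j^2|\psi_j(x_j)|$ confines $\xi_j$ to a disc of radius $\varepsilon_j$. Its probability is therefore at most $\varepsilon_j^2$. For some choice of the $\xi_j$ none of these events occurs. Then $V:=\ln|f_0|$ satisfies $V^1(x)\ge\ln\mathfrak m(x)-C\ln(2+|x|)$ on $\RR$. Lemma~\ref{std}(d) completes the proof.
\end{proof}

\subsection{From subharmonic to entire functions}
We use the theorem of H\"ormander and Bombieri \cite[\S4.4]{Hor}: for every subharmonic $v$ on $\CC$ there is an entire $h\not\equiv0$ with $\int|h|^2e^{-2v}(1+|z|^2)^{-3}dA<\infty$. For minorants of this kind see also \cite{KB}.

\begin{lemma}\label{hor}
Let $U\in\cS(\nu)$ and let $u$ be subharmonic with $\Delta_u=\nu$. In each of the following cases there is an entire $h\not\equiv0$ such that $u+\ln|h|$ has finite type and satisfies the stated bound.
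\begin{enumerate}[{\rm(a)}]
\item For a given finite $P\ge1$: $u+\ln|h|\le U$ on $\RR\setminus E$, where $|E\setminus[-r,r]|=O(r^{-P})$.
\item Suppose $U\le M$ on $|\Im z|<b'$, and either $M$ is harmonic there or both $u$ and $M$ are logarithms of moduli of entire functions. For a given $b\in[0,b')$: $u+\ln|h|\le M$ on $|\Im z|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the quoted theorem to $v=U-u$. The submean inequality for $|h|^2e^{2u}$ gives
\[
u(z)+\ln|h(z)|\le U^\delta(z)+\ln(1/\delta)+3\ln(2+|z|)+C\qquad(0<\delta\le1).
\]
The choice $\delta=1$ shows that the type is finite. For (a) take $\delta=(1+|t|)^{-P-2}$ at $t\in\RR$. By Lemma~\ref{std}(d), $U^\delta\le U+1$ outside a set $E$ of the required size.

In (b), the function $|h|^2e^{2(u-M)}$ is integrable over $|\Im z|<b'$ with the weight $(1+|z|^2)^{-3}$. It is subharmonic there: in the second case it is the squared modulus of a meromorphic function, and integrability excludes poles. So it is $O((1+|z|)^6)$ on $|\Im z|\le b$.

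In both cases the remaining logarithmic error disappears when $h$ is multiplied by $\varepsilon(z^{-1}\sin z)^n$, with $n$ large and $\varepsilon$ small.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Put $\eta:=\nu-\mu$.

\subsection{The case of equality: part (A)}
Assume the two conditions. By \eqref{Carl}, $l_\eta^\pm\preceq0$. Apply Lemma~\ref{half} in both half-planes and add the results. The part of $\eta$ on $\RR$ equals its own truncated balayage, so we obtain $B\in\cK$ with $B=0$ on $\RR$ and $\Delta_B\ge\eta-\widehat\eta\ge\eta-c\,dt$. Then $U:=M+B+\pi c|\Im z|$ belongs to $\cS(\nu)$. It equals $M$ on $\RR$ by Lemma~\ref{std}(e).

Conversely, let $U$ be as in [$=$]. Then $l_\nu\preceq J[M]$ by \eqref{Carl}. Put $\lambda:=\Delta_U-\mu\ge\eta$, and for $\rho=2^n\ge8$ let $V:=U-M+G_{\lambda_\rho}$. In $D(0,\rho)$ this function has $L^1$-norm $O(\rho^3)$ and equals $p_{\lambda_\rho^\bal}$ plus a harmonic function. It vanishes almost everywhere on $\RR$, and hence $V(\cdot+iy)\to0$ in $L^1_{\rm loc}(-\rho,\rho)$ as $y\to0$.

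By reflection, the restriction of $V$ to either half-disc extends harmonically to $D(0,\rho)$. The gradients of these extensions are bounded on $D(0,\rho/2)$ uniformly in $\rho$. So the jump of the normal derivative of $V$ is bounded, that is, $|\lambda_\rho^\bal|\le C\,dt$ on $(-\rho/2,\rho/2)$. By \eqref{hat2}, $\widehat\eta\le\widehat\lambda\le C\,dt$ on $\RR$.

\subsection{The case of inequalities: necessity in (B), (C), (D)}
If $U$ is as in [$\le$], Lemma~\ref{comp} applied to $V=U-M$ gives $\df_c[\eta]\le M-U$ almost everywhere, for some $c$. By \eqref{Carl},
\[
l_\nu+J\bigl[\df_c[\eta]\bigr]\preceq J[U]+J[M-U]=J[M].
\]
For (D), take $U=\ln|f|$ and use the integer case of the same lemma.

For (C), take $U=u+\ln|h|$ from [Hol] with exponent $P+1$. For large $|x|$ we have $\supP(U-M)\le0$ on $I_x$, so $\df_{c,P}[\eta]\le(M-U)^+$. On the remaining bounded set the defect is integrable for large $c$, by Lemma~\ref{comp} applied to $U$ minus a constant. Since $J[(M-U)^+]\approx J[M-U]$ by Lemma~\ref{std}(c), we conclude as before.

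\subsection{The case of inequalities: sufficiency in (B), (C), (D)}
Let $\alpha:=\Delta_a$ be the zero sequence of $(\cosh z)^A$. It lies in $\{iy:|y|\ge\pi/2\}$, and $l_\alpha^\pm\approx J[a]$.

For (B), take $U_0$ from Proposition~\ref{glue} with $P=\infty$. Its lower bound and the hypothesis give
\begin{equation}\label{final}
l_\nu^\pm+l_\alpha^\pm\preceq J[M]-J\bigl[\df_{c,P}[\eta]\bigr]+J[a]\preceq J[U_0].
\end{equation}
By Proposition~\ref{transfer}, some $V'\in\cS(\nu+\alpha)$ equals $U_0$ on $\RR$. Then $U:=V'-a$ lies in $\cK$ and has $\Delta_U\ge\nu$, so $U\in\cS(\nu)$. On $\RR$ we have $U=U_0-a\le M$.

For (C), repeat this argument with a finite $P\ge9$. It gives $U\in\cS(\nu)$ with $U\le M$ on $\RR\setminus E$, where $|E\setminus[-r,r]|=O(r^{8-P})$. Since $P$ is arbitrary, Lemma~\ref{hor}(a) yields [Hol].

For (D), take $f_0$ from Proposition~\ref{glueH}. Then \eqref{final} holds with $U_0=\ln|f_0|$ and with $\df_c^*$ in place of $\df_{c,P}$. Proposition~\ref{transfer} gives $V'\in\cS(\Z+\alpha)$ equal to $\ln|f_0|$ on $|\Im z|\le1$. By Lemma~\ref{hor}(b) there is an e.f.e.t.\ $f_1$ vanishing on $\Z+\alpha$ with $|f_1|\le|f_0|$ on $\RR$. The function $f(z):=f_1(z)/(\cosh z)^A$ is an e.f.e.t., vanishes on $\Z$, and satisfies $|f|\le|g|$ on $\RR$. The Main Theorem is proved. \qed

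\end{document}
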